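\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sq}{sq}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\hm}{h_{\min}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem*{conv}{Conventions}
\theoremstyle{remark}
\newtheorem{question}[teo]{Question}

\title{The minimal positive entropy of a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

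\begin{document}

\begin{abstract}
The K3 surfaces of zero entropy have been classified. We bound the minimal positive entropy of every other complex projective K3 surface of Picard rank $\rho\ge3$ in terms of the discriminant $\Delta$ of its N\'eron-Severi lattice. It is at most $\frac4\rho\log\Delta+O(1)$, and this is optimal for $\rho\le11$. For elliptic K3 surfaces, in particular for $\rho=12$, it is $o(\log\Delta)$, and it can be as large as $(\log\Delta)^{1-o(1)}$. For $\rho\ge13$ it is bounded by an absolute constant. Apart from finitely many lattices, the best constant is $\log\frac{13+\sqrt{165}}2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex projective K3 surface of Picard rank $\rho$, and put $\Delta=|\det\NS(X)|$. The \emph{entropy} $h(f)$ of $f\in\Aut(X)$ is the logarithm of the spectral radius of $f^*$ on $\NS(X)$. One says that $X$ has \emph{zero entropy} if $h(f)=0$ for all $f$, and \emph{positive entropy} otherwise.

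The first problem is to decide which of the two cases occurs. Nikulin \cite{Nik81,Nik84} and Vinberg \cite{Vin} classified the surfaces with finite $\Aut(X)$, and Oguiso \cite{Ogu} characterized zero entropy by means of genus $1$ fibrations. Mezzedimi \cite{Mez} treated the surfaces with infinite $\Aut(X)$ that have an elliptic fibration with only irreducible fibers, and found that exactly $32$ N\'eron-Severi lattices give zero entropy. Brandhorst and Mezzedimi, and independently Yu, then removed the assumption on the fibration.

\begin{teo}[{\cite[Theorem 1.2]{Yu}, \cite{BM}}]\label{known}
A K3 surface with $\rho\ge3$ has zero entropy if and only if $\NS(X)$ belongs to an explicit list $\mathcal Z$ of $311$ lattices.
\end{teo}

When $\NS(X)\notin\mathcal Z$, this gives no information on the size of
$$\hm(X)=\min\{h(f): f\in\Aut(X),\ h(f)>0\}.$$
Yu asks in the introduction of \cite{Yu} how to determine this number for a prescribed $X$. Much more is known when one is free to choose the surface. McMullen \cite{McM} showed that the smallest value of $\hm$ is the logarithm of Lehmer's number, and the entropies occurring in Picard rank $2$ are determined in \cite{HKL,Tak}.

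Our main result is a quantitative form of Theorem \ref{known}.

\begin{teo}\label{main}
There are constants $C$ and $C_\eps$, for $\eps>0$, such that the following holds for every K3 surface $X$ with $\rho\ge3$ and $\NS(X)\notin\mathcal Z$.
\begin{enumerate}
\item $\hm(X)\le\frac4\rho\log\Delta+C$.
\item If $X$ has an elliptic fibration, which is automatic for $\rho\ge12$, then $\hm(X)\le\eps\log\Delta+C_\eps$ for every $\eps>0$.
\item If $\rho\ge13$, then $\hm(X)\le C$. If moreover $\Delta>10^{200}$, then $X$ has a symplectic automorphism of entropy $\log\lambda_*$, where $\lambda_*=\frac{13+\sqrt{165}}2$.
\end{enumerate}
\end{teo}

The next theorem shows that the thresholds $12$ and $13$, the coefficient $4/\rho$ and the number $\lambda_*$ are all optimal.

\begin{teo}\label{sharp}
There are constants $c,C>0$ and, in each of the following cases, a sequence of K3 surfaces of positive entropy and Picard rank $\rho$, with $\Delta\to\infty$, having the stated property.
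\begin{enumerate}
\item For $3\le\rho\le11$: $\hm(X)\ge\frac4\rho\log\Delta-C$.
\item For $3\le\rho\le12$: $X$ has an elliptic fibration with only irreducible fibers, and
$$\hm(X)\ge c\,\frac{\log\Delta}{(\log\log\Delta)^2}.$$
\item For $\rho=13$: $\hm(X)=\log\lambda_*$.
\end{enumerate}
\end{teo}

We construct the automorphisms directly, without a computer, as soon as $\Delta$ is large. Theorem \ref{known} is used only for the finitely many remaining lattices.

The construction has two steps. First we find a sublattice $S\subset\NS(X)$ of rank $2$ or $3$ with a suitable isometry of small spectral radius. This is a question about quadratic residues modulo the primes dividing $\Delta$, and the three parts of Theorem \ref{main} reflect three different sets of local conditions.

Then we extend the isometry to $\NS(X)$. The extension need not preserve the nef cone, because of the $(-2)$-classes outside $S$; this is the positivity problem of \cite{McM}. The criteria of \cite[Theorem 3.6]{Mez} and \cite[Theorem 4.1]{Yu} deal with it in corank $1$. We treat any corank, by moving $S$ away from those classes (Theorem \ref{ext}).

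Part (1) of Theorem \ref{sharp} is an analogue of the systole estimates for principal congruence covers due to Buser and Sarnak \cite{BS} and Murillo \cite{Mur}. The coefficient $4/\rho$ corresponds to Murillo's constant, shown to be sharp for such covers by D\'oria and Murillo in the appendix to \cite{Mur}. In Theorem \ref{main} the lattice is arbitrary, and $\Aut(X)$ may have infinite index in its isometry group.

Section 1 collects the facts on lattices that we need, and Section 2 translates the problem into lattice theory. Section 3 contains the extension theorem. Sections 4, 5 and 6 prove parts (1), (2) and (3) of both theorems.

\begin{conv}
K3 surfaces are complex and projective, and elliptic fibrations have a section. Implied constants may depend on $\eps$. Those in Theorem \ref{main}(1),(2) rely on Siegel's theorem and are not effective. We write $\omega(n)$ for the number of primes dividing $n$, and use freely that $C^{\omega(n)}\ll n^\eps$ for fixed $C$. For Siegel's theorem, Weil's bound and the large sieve we refer to \cite{IK}.
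\end{conv}

\section{Setup}

\subsection{Lattices and embeddings}

For a lattice $N$ we write $\disc N=|\det N|$, $A_N=N^\vee/N$ and $N_p=N\otimes\Z_p$. We denote by $U$ the hyperbolic plane, and by $N(n)$ the lattice $N$ with its form multiplied by $n$. We call $N$ \emph{hyperbolic} if it has signature $(1,\rk N-1)$ and $\rk N\ge2$. A \emph{root} is a vector $r$ with $r^2=-2$, and $r^\perp$ is its \emph{mirror}. The mirrors cut the positive cone into \emph{chambers}.

An even lattice of signature $(t_+,t_-)$ embeds primitively into an indefinite even unimodular lattice of signature $(l_+,l_-)$ whenever $t_\pm\le l_\pm$ and $2(t_++t_-)\le l_++l_-$ \cite[Theorem 1.12.4]{Nik79}. We call a K3 surface $X$ \emph{general} if the only Hodge isometries of the transcendental lattice $\T(X)$ are $\pm1$. By the surjectivity of the period map, every primitive hyperbolic sublattice of $U^3\oplus E_8^2$ of rank at most $19$ is the N\'eron-Severi lattice of a general K3 surface.

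Let $\A$ be the ring of finite adeles. For $\gamma\in\SO(N\otimes\A)$, let $\gamma N\subset N\otimes\Q$ be the lattice with localizations $\gamma_pN_p$. We write $\theta$ for the spinor norm.

\begin{teo}[{Eichler, \cite[101:8, 102:7, 104:5]{OM}}]\label{eichler}
If $N$ is indefinite of rank at least $3$ and $\theta(\gamma)\in\Q^\times\prod_p\theta(\SO(N_p))$, then $\gamma N\cong N$.
\end{teo}

\begin{lemma}\label{local}
Let $S,N$ be hyperbolic lattices with $\rk S<\rk N$. If $S_p$ embeds primitively into $N_p$ for all $p$, then $S$ embeds primitively into some $\gamma N$.
\end{lemma}
\begin{proof}
By Hasse-Minkowski we may assume $S\subset N\otimes\Q$. For almost all $p$, the lattice $S_p$ is primitive in $N_p$ and we take $\gamma_p=1$. For the other $p$, Witt's theorem gives $\gamma_p$ carrying the given copy of $S_p$ to $S_p$. We correct its determinant by a reflection fixing $S$.
\end{proof}

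\begin{cor}\label{large}
If $\rho\ge12$, then $U\subset\NS(X)$, so $X$ has an elliptic fibration. If $\rho\ge13$, then $M_k:=U\oplus\langle-2k\rangle$ embeds primitively into $\NS(X)$ for every $k\ge1$.
\end{cor}
\begin{proof}
The even lattices $\NS(X)$ and $U^{\rho-11}\oplus\T(X)(-1)$ have the same rank, determinant and discriminant form. So they are isometric over every $\Z_p$ \cite[Corollary 1.9.3]{Nik79}. Moreover $A_{\NS(X)}$ is generated by $22-\rho\le\rho-2$ elements, so $\NS(X)$ is unique in its genus \cite[Corollary 1.13.3]{Nik79}. Since $M_k$ is primitive in $U^2$, Lemma \ref{local} applies.
\end{proof}

\subsection{Binary forms}

For a nonsquare discriminant $d$, let $\Cl(d)$ be the group of proper classes of primitive binary forms of discriminant $d$, positive definite if $d<0$. Let $\sq(m,d)$ be the largest integer whose square divides $m$ and $d$. Notice that at most one class represents $-1$.

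\begin{lemma}\label{forms}
\begin{enumerate}
\item The number of classes representing $m\ne0$ is $\ll|m|^\eps\sq(m,d)$.
\item If $d<0$, the group $\Cl(d)^4$ of fourth powers has order $\gg|d|^{1/2-\eps}$. If $d>0$ and $\alpha^2-4=dm^2$ with $\alpha\ge3$ and $m$ integers, it has order $\gg d^{1/2-\eps}/\log\alpha$.
\item Let $P$ be a binary lattice with form $\kappa Q$, where $\kappa\in\Q^\times$ and $[Q]\in\Cl(d)$. Then the lattices $z^2P$, for $z\in\SO(P\otimes\A)$, realize all forms $\kappa Q'$ with $[Q']\in[Q]\Cl(d)^4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A class representing $m$ primitively contains a form $(m,b,*)$, and is determined by $b$ modulo $2m$. The congruence $b^2\equiv d\pmod{4m}$ has $\ll2^{\omega(m)}\sq(m,d)$ solutions. Now sum over the integers $m/n^2$.

(2) Siegel's theorem and the class number formula give these bounds for $\Cl(d)$. By genus theory, $\Cl(d)^4$ has index $\ll4^{\omega(d)}$.

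(3) Identify $P$ with an invertible ideal of the order of discriminant $d$. For an idele $a$ of $\Q(\sqrt d)$, multiplication by $z=a/\bar a$ is a rotation, whose spinor norm is the norm of $a$. It multiplies the narrow class of $P$ by the square of the class of $a$.
\end{proof}

If $P\otimes\Q$ is a subspace of $N\otimes\Q$, we extend $z$ by the identity on its orthogonal complement. For $N$ as in Theorem \ref{eichler} we then have $z^2N\cong N$.

\section{Entropy and admissible isometries}

\begin{defn}
An isometry $g$ of an even hyperbolic lattice $N$ is \emph{admissible}, with \emph{sign} $\eta=\pm1$, if it preserves a chamber and acts on $A_N$ as $\eta$. We denote its spectral radius by $\lambda(g)$.
\end{defn}

The Weyl group is transitive on chambers and acts trivially on $A_N$. So an admissible isometry $g$ of $\NS(X)$ has a conjugate that preserves the ample cone and glues with $\eta$ on $\T(X)$. By the Torelli theorem \cite[Chapter 15]{Huy}, $X$ has an automorphism of entropy $\log\lambda(g)$, which is symplectic if $\eta=1$.

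For any $f\in\Aut(X)$, a power of $f^*$ is admissible. Hence $\hm$ is bounded on the surfaces with a given lattice $\NS(X)\notin\mathcal Z$. There are finitely many lattices of bounded rank and discriminant, so \emph{it suffices to prove Theorem \ref{main} for large $\Delta$}.

For the lower bounds we use the following lattice.

\begin{lemma}\label{coinv}
Let $X$ be general, and let $f\in\Aut(X)$ have entropy $\log\lambda>0$ and act on $\T(X)$ as $\eta$. Put $I=\ker(f^*-\eta)\subset H^2(X,\Z)$, $S=I^\perp$ and $g=f^*|_S$. Then $S$ is a primitive hyperbolic sublattice of $\NS(X)$, and $g$ acts on $A_S$ as $\eta$. Moreover $\disc S$ divides $\det(g-\eta)\neq0$, so $\disc S\le2^{20}\lambda$. If $\rk S=3$, the eigenvalues of $g$ are $\lambda,\lambda^{-1},-\eta$.
\end{lemma}
\begin{proof}
The eigenvectors for $\lambda^{\pm1}$ span a plane of signature $(1,1)$, whose complement in $\NS(X)\otimes\R$ is definite. So $f^*$ is semisimple and its other eigenvalues have modulus $1$. It follows that $S$ is hyperbolic and $\eta$ is not an eigenvalue of $g$. By unimodularity $H^2(X,\Z)$ projects onto $S^\vee$. Hence $(g-\eta)S^\vee\subset S$, and $A_S$ is a quotient of $S^\vee/(g-\eta)S^\vee$.
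\end{proof}

We call $S$ the \emph{coinvariant lattice} of $f$. The rank $2$ case is well known (cf. \cite{HKL}), and we include the short proof.

\begin{lemma}\label{binary}
Let $S$ be an even hyperbolic lattice of rank $2$ and discriminant $D$.
\begin{enumerate}
\item If $S$ has no roots and $\alpha^2-4=Dm^2$ with $\alpha\ge3$ and $m$ integers, then $S$ has an admissible isometry $g$ with $1<\lambda(g)<\alpha^2$.
\item Let $g\in\SO(S)$ have trace $\tau>2$ and act on $A_S$ as $\eta$. Then there are integers $b,\kappa$ with $\eta\tau-2=Db$ and $b(\eta\tau+2)=\kappa^2$. In particular $\tau^2-4=D\kappa^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be a Gram matrix and $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

(1) The matrix $\sigma=(\alpha+mJG)/2$ is an integral isometry of trace $\alpha$. Since $(\sigma-\sigma^{-1})G^{-1}=mJ$ is integral, $g=\sigma^2$ acts trivially on $A_S$.

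(2) Write $g-\eta=BG$ with $B$ integral, and put $b=\det B$. Taking determinants gives $2-\eta\tau=-Db$. Since $g$ is an isometry, $\eta(B+B^t)=-B^tGB$. Taking determinants again gives $4b-\kappa^2=-Db^2$, where $\kappa=B_{12}-B_{21}$.
\end{proof}

\section{Extending admissible isometries}

In this section and the next, $N$ is an even hyperbolic lattice of rank $3\le\rho\le20$ and discriminant $\Delta$. Let $S\subset N$ be a primitive hyperbolic sublattice of corank $k\ge1$. Write $x_S\in S^\vee$ for the projection of $x\in N^\vee$. Let $P$ be the projection of $N$ to $S^\perp\otimes\Q$, with the sign of the form reversed. It is a positive definite rational lattice of rank $k$, and $\det P=\Delta/\disc S$. We write $\min P$ for the smallest norm $x^2$ of a nonzero $x\in P$.

\begin{lemma}\label{crit}
Suppose that every root of $N$ whose mirror meets the positive cone of $S$ lies in $S$. This holds if $\min P>2$. Then every admissible isometry $g$ of $S$, with sign $\eta$, extends to an admissible isometry $g\oplus\eta$ of $N$.
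\end{lemma}
\begin{proof}
For $x\in N^\vee$ we have $(g\oplus\eta)x-\eta x=(g-\eta)x_S\in S$. So $g\oplus\eta$ preserves $N$ and acts on $A_N$ as $\eta$. A $g$-invariant chamber of $S$ meets no mirror of $N$. It therefore lies in a single chamber of $N$, which is preserved.

If $\min P>2$ and $r\notin S$ is a root, then $r_S^2>0$. So $r^\perp$ misses the positive cone of $S$.
\end{proof}

To make $\min P$ large we use Kneser's neighbors \cite{Kne}.

\begin{lemma}\label{neigh}
Let $P$ be a positive definite rational lattice of rank $k\ge3$, and $p\ge7$ a prime with $P_p$ unimodular. There is $\gamma\in\SO(P\otimes\Q_p)$ with trivial spinor norm such that $\min(\gamma P)\ge p^{-4}(\det P)^{1/k}$.
\end{lemma}
\begin{proof}
A nonzero isotropic $\bar v\in P/pP$ lifts to a member $v$ of a hyperbolic pair $v,v'\in P_p$. The rotation $v\mapsto v/p$, $v'\mapsto pv'$ has spinor norm $p$. It carries $P$ to a \emph{neighbor} $P'$ with $pP'\subset P$ and the following properties:
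\begin{itemize}
\item if $y\in P'\setminus P$, then $py$ reduces to a nonzero multiple of $\bar v$;
\item if $y\in P'\cap P$, then $y$ is orthogonal to $\bar v$ modulo $p$.
\end{itemize}
The minima of the iterated neighbors of $P$ form a finite set. Replace $P$ by an iterated neighbor with the largest minimum $\mu$ and, subject to that, with the fewest minimal vectors.

We claim that the vectors of norm at most $p^2\mu$ span $P\otimes\Q$. Otherwise their reductions lie in a hyperplane $H\subset P/pP$. Let $x$ be a minimal vector. The form has at least $(p-1)p^{k-2}$ zeros in $P/pP$, and at most $2p^{k-2}$ in any hyperplane. So we can choose $\bar v$ outside $H\cup\bar x^\perp$. By the first property, all vectors of $P'$ of norm at most $\mu$ lie in $P$. By the second, $x\notin P'$. This contradicts the choice of $P$.

Hadamard's inequality now gives $\det P\le(p^2\mu)^k$. If the number of steps taken was odd, we take one more, which divides the minimum by at most $p^2$.
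\end{proof}

\begin{teo}\label{ext}
Assume one of the following conditions:
\begin{enumerate}
\item $k\ge3$ and $\Delta>(2p^4)^k\disc S$ for some prime $p\ge7$ not dividing $\Delta\disc S$;
\item $\disc S\le\Delta^{3/4}$ and $\Delta$ exceeds a suitable absolute constant.
\end{enumerate}
Then, for every admissible isometry of $S$, there is an admissible isometry of $N$ with the same sign and spectral radius.
\end{teo}
\begin{proof}
It suffices to find $\gamma\in\SO(P\otimes\A)$ with trivial spinor norm and $\min(\gamma P)>2$. Indeed, extend $\gamma$ by the identity on $S$. Then $S$ is primitive in $\gamma N$, the projection of $\gamma N$ is $\gamma P$, and $\gamma N\cong N$ by Theorem \ref{eichler}. So Lemma \ref{crit} applies.

In case (1), Lemma \ref{neigh} gives $\gamma$. In case (2) we have $\det P\ge\Delta^{1/4}$. For $k=1$ take $\gamma=1$. For $k\ge3$, condition (1) holds with a prime $p\ll\log\Delta$.

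Let $k=2$, and write the form of $P$ as $\kappa Q$ with $[Q]\in\Cl(d)$. The norms in $P$ lie in $(\disc S)^{-1}\Z$, and $\det P=\kappa^2|d|/4$. Hence $|d|\le4\Delta^2$. A form $\kappa Q'$ has minimum at most $2$ exactly when $Q'$ represents a positive integer $a\le m$, where
$$m=2/\kappa\le|d|^{1/2}\Delta^{-1/8}.$$
This is impossible if $m<1$. Otherwise, by Lemma \ref{forms}(1), the number of such classes is
$$\ll m^\eps\sum_{a\le m}\sq(a,d)\le m^\eps\sum_{n\le m}n\cdot\frac m{n^2}\ll|d|^{1/2}\Delta^{-1/8+2\eps}.$$
By Lemma \ref{forms}(2),(3), the lattices $z^2P$ give $\gg|d|^{1/2}\Delta^{-2\eps}$ classes. So some $\gamma=z^2$ works.
\end{proof}

\section{The general bound and Picard rank $3\le\rho\le11$}

Let $d_1\mid d_2\mid\dots\mid d_\rho$ be the elementary divisors of a Gram matrix of $N$, and put $\Delta_0=\Delta/d_1^\rho$.

\begin{prop}\label{plane}
There are a primitive hyperbolic sublattice $S\subset N$ of rank $2$ and discriminant $D$, and an integer $\alpha$ with $\alpha^2-4=240^2D$, such that:
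\begin{enumerate}
\item $d_1^2d_2d_3\le\alpha^2\ll d_1^2d_2d_3\Delta_0^\eps$;
\item $D=eD'$ with $e\in\{d_1d_2,2d_1d_2\}$ and $\gcd(D',2\Delta_0)=1$, and some prime not dividing $2\Delta_0$ has odd exponent in $D$;
\item if $\rho\ge4$, then $S$ has no roots.
\end{enumerate}
\end{prop}
\begin{proof}
For odd $p$, take an orthogonal basis of $N_p$ ordered by valuation, and let $B_p$ be the span of the first two vectors. Then $v_p(\det B_p)=v_p(d_1d_2)$. A Jordan splitting of $N_2$ similarly gives a primitive binary $B_2$ with $v_2(\det B_2)-v_2(d_1d_2)\in\{0,1\}$. The value $1$ occurs when a block of rank $1$ is followed by a block of rank $2$. Put $e=\prod_pp^{v_p(\det B_p)}$ and $c=d_3/d_2$. For an integer $u\ge1$ set
$$D'=u(1+60^2eu),\qquad D=eD',\qquad\alpha=2+120^2eu.$$
Then $\alpha^2-4=240^2D$.

\emph{Step 1: choice of $u$.} Let $q_1,q_2$ be the two smallest primes not dividing $30\Delta_0$. We require that:
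\begin{itemize}
\item[(i)] $-D\in\det(B_p)\Z_p^{\times2}$ for $p\mid30c$;
\item[(ii)] $p\nmid D'$ for the other primes $p\mid\Delta_0$;
\item[(iii)] $q_1$ and $q_2$ divide $u$ exactly once.
\end{itemize}
The number $1+60^2eu$ is a square unit at $2$, $3$ and $5$. So the conditions at $2,3,5,q_1,q_2$ hold on a progression $u=u_0+Qx$, with $0<u_0\le Q=120q_1^2q_2^2\ll\Delta_0^\eps$.

Let $R$ be the product of the primes $p\ge7$ dividing $\Delta_0$. Modulo such a prime, $D'$ is a squarefree polynomial in $x$ of degree $1$ or $2$. We require it to be nonzero, with prescribed Legendre symbol if $p\mid c$. The allowed residues have density at least $(p-3)/2p>1/4$. At nonzero frequencies, the normalized Fourier coefficients of their indicator function are $O(1/p)$ if $p\nmid c$, and $O(p^{-1/2})$ if $p\mid c$ by Weil's bound.

Multiply the Fourier expansions and sum over $Y<x\le2Y$, for an integer $Y$. The geometric sums with frequencies of denominator $m>1$ have total size $O(m\log m)$. So the number of allowed $x$ is at least
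$$4^{-\omega(R)}Y-O\Big(\sum_{m\mid R}C^{\omega(m)}\gcd(m,c)^{1/2}\log m\Big).$$
This is positive for some $Y$ with $c^{1/2}\le Y\ll c^{1/2}\Delta_0^\eps$. After renaming $\eps$ we obtain (1) and (2). Both $q_1$ and $q_2$ have odd exponent in $D$.

\emph{Step 2: local sublattices.} We choose primitive binary $S_p\subset N_p$ with $\det S_p\in-D\Z_p^{\times2}$. For $p\mid30c$ take $B_p$. For the other $p\mid\Delta_0$, the second and third basis vectors span a rescaled unimodular plane. A unimodular plane represents every unit, so by (ii) the first basis vector and a suitable vector of this plane span $S_p$.

Let $p\nmid30\Delta_0$ and $a=v_p(d_1)$. Then $N_p(p^{-a})$ is unimodular, so it has an orthogonal summand $\langle\nu\rangle\oplus U_p$ with $\nu$ a unit. If $\rho\ge4$, any unit $\nu$ can be used. Since $U_p$ primitively represents all of $\Z_p$, we can take $S_p=\langle p^a\nu\rangle\oplus\langle-D/(p^a\nu)\rangle$. For $\rho\ge4$ and $p=q_2$ we choose $\nu$ with $-2\nu$ a nonresidue. Then $S_{q_2}$ does not represent $-2$.

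\emph{Step 3: globalization.} We need a rational plane $V$ of signature $(1,1)$ with localizations $S_p\otimes\Q_p$. If $\rho=3$, the space $N\otimes\Q$ represents $-\Delta/D$ at every place, hence globally. By Witt's theorem, the complement of such a vector is the required $V$.

If $\rho\ge4$, write $S_p\otimes\Q_p=\langle a_p,-a_pD\rangle$. This space is determined by the Hilbert symbol $(a_p,D)_p$, and $V$ exists if $\prod_p(a_p,D)_p=1$. We arrange this by the choice of $\nu$ at $q_1$.

Let $S\subset V$ be a lattice with localizations isometric to the $S_p$. It is even of discriminant $D$, and it is primitive in some $\gamma N$ by Lemma \ref{local}. The field $\Q(\sqrt D)$ is real and ramified at $q_1$. By class field theory, $\A^\times$ is therefore generated by $\Q^\times$, by $\Z_{q_1}^\times$ and by the norms of ideles of this field. These norms are spinor norms of elements of $\SO(S\otimes\A)$, and $\Z_{q_1}^\times\subset\theta(\SO(N_{q_1}))$. By Theorem \ref{eichler}, $z\gamma N\cong N$ for some $z\in\SO(S\otimes\A)$. The primitive sublattice $zS\subset z\gamma N$ has the required properties.
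\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Apply Proposition \ref{plane} to $N=\NS(X)$. The numbers $d_2/d_1$ and $d_3/d_1$ are the two smallest of the $\rho-1$ factors of $\Delta_0=\prod_{i\ge2}d_i/d_1$. Since $2/(\rho-1)<4/\rho$, for small $\eps$ we get
\begin{equation}\label{alpha}
\alpha^2\ll d_1^4\Delta_0^{2/(\rho-1)+\eps}\le\Delta^{4/\rho}.
\end{equation}
So it suffices to find an admissible isometry of $N$ with $1<\lambda<\alpha^2$. If $N$ has no roots, Lemmas \ref{binary}(1) and \ref{crit} provide one. Assume that $N$ has a root, so that $d_1\le2$. If $\rho\ge4$, then $D\ll\Delta^{2/3+\eps}$ by \eqref{alpha}, and we apply Lemma \ref{binary}(1) and Theorem \ref{ext}(2).

It remains to treat $\rho=3$, where $\Delta\ll D\ll\Delta^{1+\eps}$ and $e\le4\Delta^{1/2}$. Here we vary $S$ itself. Write the form $x^2/2$ of $S$ as $tQ$, with $Q$ primitive of discriminant $d=D/t^2$. Extending a basis of $S$ to one of $N$ shows that $t\mid\Delta$. As $D'$ is coprime to $\Delta$, we get $t^2\mid e$. All the lattices $S'=z^2S$ embed primitively into $N$, and by Lemma \ref{forms} they give $\gg\Delta^{1/2-2\eps}/t$ classes.

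Suppose that the mirror of a root $r\in N$ meets the positive cone of $S'$. Let $\pm j$, with $j\ge0$, be the image of $r$ in $N/S'\cong\Z$. Then
$$r_{S'}^2=-2+j^2\Delta/D.$$
The case $j=0$ means that $S'$ has a root, which happens for at most one class. Let $j\ge1$. By Proposition \ref{plane}(2) we have $j^2\Delta\ne2D$, so $r_{S'}\ne0$. Hence $r_{S'}^2<0$, and $j\ll\Delta^{\eps/2}$. In rank $2$ we have $S'^\vee(-D)\cong S'$. So the form $x^2/2$ of $S'$ represents
$$m_j=D-j^2\Delta/2>0.$$
A common divisor of $m_j$ and $d$ divides $\gcd(d,j^2\Delta)\le j^2e/t^2$. Thus $\sq(m_j/t,d)\le j\sqrt e/t$. Summing Lemma \ref{forms}(1) over $j$, we see that only $\ll\Delta^{1/4+3\eps}/t$ classes are affected.

For large $\Delta$ there is therefore an $S'$ whose positive cone meets no mirror. Lemmas \ref{binary}(1) and \ref{crit} conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
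Let $\ell$ be a large prime. As $\rho\le11$, there is a general $X$ with $\NS(X)=N=\langle4\ell\rangle\oplus\langle-4\ell\rangle^{\rho-1}$. Here $\Delta^{4/\rho}=(4\ell)^4$. Let $f$ have entropy $\log\lambda>0$ and coinvariant lattice $S$. We must show that $\lambda\gg\ell^4$.

If $\rk S\ge4$, then $\ell^4\mid\disc S$ and Lemma \ref{coinv} suffices. Since $f^*$ acts on $A_N\cong N/4\ell N$ as $\eta$, it has no eigenvalue $-\eta$. So $\rk S\ne3$.

If $\rk S=2$, then $16\ell^2\mid D$. In the notation of Lemma \ref{binary}(2), the integer $w=(\eta\tau+2)/4=1+Db/4$ is coprime to $b$, and $bw$ is a square. As $w\equiv1\pmod4$, we get $w=\beta^2$ with $\beta>1$. Now $\beta^2\equiv1\pmod{\ell^2}$ forces $\beta\ge\ell^2-1$. Hence $\tau\gg\ell^4$.
\end{proof}

\section{Elliptic K3 surfaces and Picard rank $12$}

For elliptic surfaces, the only local condition is that $\alpha^2-4$ be a square modulo a given integer. At large primes we meet it by the pigeonhole principle on the special sets of Heath-Brown \cite{HB}, as in Hildebrand's work on consecutive power residues \cite{Hil}. At the other primes we use differencing in the manner of Graham and Ringrose \cite{GR}.

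For $s\ge2$, the Gowers norm of $\varphi:\Z/d\Z\to\R$ is defined by
$$\|\varphi\|^{2^s}=\E_{x,h_1,\dots,h_s}\prod_{\nu\in\{0,1\}^s}\varphi(x+\nu\cdot h),$$
where $\E$ denotes the average. It is a norm, and it is multiplicative under the Chinese remainder theorem. If $|b_j|\le1$ and $b_j$ does not depend on $h_j$, then $s$ applications of Cauchy-Schwarz give, for every $x$,
\begin{equation}\label{box}
\Big|\E_h\,\varphi(x+h_1+\dots+h_s)\prod_{j=1}^sb_j(h)\Big|\le\|\varphi\|
\end{equation}
(cf. \cite[Section 11.1]{TV}).

\begin{lemma}\label{consec}
Fix $s\ge2$. For all large $Z$ and all $1\le k\le Z$, there is an integer $a$ with $Z^{5/s}\le a\le Z^{6/s}$ such that $a(a+1)$ is a square modulo $k$.
\end{lemma}
\begin{proof}
Constants in this proof may depend on $s$. Put $r=4^s+1$, let $p_0\ge4r+4$ be a large constant, and put $\Pi=8\prod_{p\le p_0}p$. Let $R$ be the product of the primes $p>p_0$ dividing $k$.

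\emph{Step 1: a special set.} We construct positive integers $a_1<\dots<a_r\le Z^{o(1)}$ that are coprime to $R$, are squares in $\Q_p$ for all $p\le p_0$, and satisfy $(a_j-a_i)\mid a_i$ for $i<j$.

Start from $\{1\}$. Given such a set with $t<r$ elements, put $b=(\Pi a_1\cdots a_tx)^2$ and pass to $\{b,b+a_1,\dots,b+a_t\}$. The divisibilities persist because $a_i\mid b$. The elements are squares in $\Q_p$ for $p\le p_0$ because $\Pi\mid b/a_i$. Coprimality to $R$ excludes at most $2t+1$ classes of $x$ modulo each $p\mid R$. By inclusion-exclusion it holds for some $1\le x\le C^{\omega(R)+1}=Z^{o(1)}$.

\emph{Step 2: the primes up to $Y=Z^{1/s}$.} Put $M=\Pi a_1\cdots a_r$ and $n_i(x)=a_i+Mx$. Modulo any $p\mid R$, these linear polynomials have distinct roots. Consider the indicator function of the set of $x\in\Z/p\Z$ for which all $n_i(x)$ are nonzero squares. Write it as $\delta_p+\varphi_p$, with $\delta_p$ constant and $\varphi_p$ of mean zero. Outside $r$ points it equals
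$$2^{-r}\sum_{J\subset\{1,\dots,r\}}\left(\frac{\prod_{i\in J}n_i(x)}p\right).$$
For $J\ne\emptyset$, the polynomial $\prod_\nu\prod_{i\in J}n_i(x+\nu\cdot h)$ is squarefree unless $h$ lies in one of $O(1)$ hyperplanes. Weil's bound and the triangle inequality thus give $\|\varphi_p\|^{2^s}\ll p^{-1/2}$. Weil's bound also gives $\delta_p\ge2^{-r-1}$, as $p_0$ is large.

Let $R'$ be the product of the primes $p\le Y$ dividing $R$. For $d\mid R'$ put $\varphi_d=\prod_{p\mid d}\varphi_p$. We claim that, for $d>1$, the average of $\varphi_d$ over $Y^5<x\le2Y^5$ is
\begin{equation}\label{avg}
\ll C^{\omega(R)}Y^{-1/2^{s+1}}.
\end{equation}
For $d\le Y$ this holds because $\varphi_d$ has period $d$ and mean zero. For $Y<d\le Y^s$, group the prime factors greedily to write $d=m_0m_1\cdots m_s$, with $m_0>Y$ and all $m_j\le Y^2$. Replacing $x$ by $x+\sum_{j\ge1}h_jm_j$, with $0\le h_j<m_0$, changes the average by $O(1/Y)$. Now average over $h$. For $j\ge1$, the factor $\varphi_{m_j}$ does not depend on $h_j$, and $h_jm_j$ runs through $\Z/m_0\Z$. So \eqref{box} bounds the result by $\|\varphi_{m_0}\|$, which proves \eqref{avg}.

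Expand $\prod_{p\mid R'}(\delta_p+\varphi_p)$. The constant term is at least $Z^{-o(1)}$, and by \eqref{avg} it dominates the averages of all the other terms together. So there is $x\in(Y^5,2Y^5]$ such that all $n_i=n_i(x)$ are squares in $\Q_p$ for $p\mid R'$. The same holds for $p\le p_0$, since $n_i/a_i\equiv1\pmod\Pi$.

\emph{Step 3: the primes above $Y$.} Fewer than $s$ such primes divide $R$, and each has four square classes. Since $r>4^s$, there are $i<j$ such that $n_in_j$ is a square in $\Q_p$ for all of them, hence for all $p\mid k$. The number $a=n_i/(a_j-a_i)$ is an integer, and $a(a+1)=n_in_j/(a_j-a_i)^2$. Finally $x\le a\le Z^{5/s+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Write $\NS(X)=U\oplus L$, and let $e,e'$ be the standard isotropic basis of $U$. For large $\Delta$, a shortest vector $w\in L$ has $w^2=-2k$ with $k\le\Delta$. Fix $s\ge20$ and apply Lemma \ref{consec} with $Z=\Delta$. Put $\alpha=4a+2$ and $D=\alpha^2-4=16a(a+1)$. Then $D\equiv\beta^2\pmod{4k}$ for some $\beta$. The vectors
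$$e+\frac{D-\beta^2}{4k}\,e',\qquad w+\beta e'$$
span a primitive hyperbolic sublattice $S$ of discriminant $D\le\Delta^{3/4}$.

If $S$ has a root, its form $x^2/2$ is primitive and lies in the unique class representing $-1$. As $\alpha$ is large, Lemma \ref{forms}(2),(3) lets us replace $S$ by a primitive sublattice $z^2S$ without roots. Lemma \ref{binary}(1) and Theorem \ref{ext}(2) now give $\hm(X)\le2\log\alpha\le\frac{12}s\log\Delta+O(1)$. Since $s$ is arbitrary, the result follows.
\end{proof}

The lower bound uses Linnik's idea of applying the large sieve to quadratic nonresidues.

\begin{lemma}\label{nonres}
For every large integer $A$ there is $n\ge A^2$ with $\log n\ll\log A\,(\log\log A)^2$, such that $\tau^2-4$ is not a square modulo $n$ for any integer $3\le\tau\le A$.
\end{lemma}
\begin{proof}
Put $\ell=\log A$. Say that an odd $m>0$ \emph{detects} $\tau$ if the Jacobi symbol $\big(\frac{\tau^2-4}m\big)$ equals $-1$. We choose integers successively until every $\tau$ is detected, and let $n$ be their product times $A^2$. Let $\mathcal T$ be the set of $\tau$ not yet detected.

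Let $\chi_\tau$ be the primitive character of $\Q(\sqrt{\tau^2-4})$. Its conductor is at most $A^2$. Each character comes from $O(\ell)$ values of $\tau$, because $(\tau+\sqrt{\tau^2-4})/2$ is a power of the fundamental unit.

We claim that, for a large absolute constant $C$, if $j\ge1$ and $|\mathcal T|>(C\ell)^{j+1}$, then some odd prime $p\le y=A^{4/j}$ detects a tenth of $\mathcal T$. Let $\pi$ be the number of odd primes up to $y$. Since $|\mathcal T|\le A$, we have $y>(C\ell)^4$. So $\pi$ is much larger than the number $O(\ell)$ of prime factors of $\tau^2-4$. If the claim fails, at least half of the $\tau\in\mathcal T$ are detected by at most $\pi/5$ of these primes. For such $\tau$ we have $\sum_{2<p\le y}\chi_\tau(p)\ge\pi/2$. Apply the large sieve
$$\sum_{q\le Q}\ \sum_{\chi\bmod q\text{ primitive}}\Big|\sum_{m\le M}c_m\chi(m)\Big|^2\le(Q^2+M)\sum_m|c_m|^2$$
to the $j$-th power of this sum, with $Q=A^2$ and $M=y^j=A^4$. We obtain
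$$|\mathcal T|\,(\pi/2)^{2j}\ll\ell\,y^j\,j!\,\pi^j.$$
As $jy/\pi\ll j\log y=4\ell$, this contradicts $|\mathcal T|>(C\ell)^{j+1}$.

Thus $O(\log\ell)$ primes, each with logarithm at most $4\ell/j$, reduce $|\mathcal T|$ from $(C\ell)^{j+2}$ to $(C\ell)^{j+1}$. Summing over $j\le\ell$, we reach $|\mathcal T|\le(C\ell)^2$ with primes whose logarithms add up to $O(\ell\log^2\ell)$.

Finally, the Jacobi symbol of $\tau^2-4$ is a nonprincipal character modulo $q=4(\tau^2-4)$, and a proportion $\gg1/\log\log q$ of the residues modulo $q$ are units. So each $\tau$ is detected by a proportion $\gg1/\log\ell$ of the integers $m\le A^3$. Hence some $m\le A^3$ detects a proportion $\gg1/\log\ell$ of $\mathcal T$, and $O(\log^2\ell)$ such integers exhaust $\mathcal T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Take $n$ from Lemma \ref{nonres}. As $\rho-2\le10$, the lattice $L=\langle-2n\rangle^{\rho-2}$ embeds primitively into $U^2\oplus E_8^2$. So there is a general $X$ with $\NS(X)=U\oplus L$. Since $L$ has no roots, the corresponding elliptic fibration has only irreducible fibers.

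Let $f$ have entropy $\log\lambda>0$ and coinvariant lattice $S$. Modulo $n$, the form on $S$ is pulled back from $U$. If $\rk S\ge3$, this gives $n\mid\disc S$, so $\lambda\ge2^{-20}A^2$. If $\rk S=2$, it shows that $\disc S$ is a square modulo $n$. By Lemma \ref{binary}(2) so is $\tau^2-4$, where $\tau=\lambda+\lambda^{-1}$. Hence $\tau>A$.

In both cases $h(f)\gg\log A$, while $\log A\le\log\Delta\ll\log A\,(\log\log A)^2$.
\end{proof}

\section{K3 surfaces of Picard rank $\ge13$}

We use coordinates on $M_k=U\oplus\langle-2k\rangle$ in which $(x,y,z)^2=2xy-2kz^2$.

\begin{lemma}\label{eleven}
The lattice $M_{11}$ has an admissible isometry with sign $1$ and spectral radius $\lambda_*$.
\end{lemma}
\begin{proof}
Put $H=(4,3,1)$, $v=(11,0,1)$ and $H'=H+v$. Then $H^2=H'^2=2$, $v^2=-22$, $H\cdot v=11$ and $H\cdot H'=13$. Moreover $v\cdot M_{11}=11\Z$. The involutions
$$\iota(x)=-x+(x\cdot H)H,\qquad\sigma(x)=x+\tfrac1{11}(x\cdot v)v$$
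preserve the positive cone and act as $-1$ on the discriminant group, which is generated by $(0,0,\frac1{22})$. The first fixes $H$, and the second swaps $H$ and $H'$. Their product $\iota\sigma$ maps $H\mapsto13H-H'$ and $H'\mapsto H$, so its spectral radius is $\lambda_*$. It remains to show that $H$ and $H'$ lie in the same chamber.

The lattice $H^\perp$ has basis $(2,4,1),(8,5,2)$ and form $-2(3a^2+2ab+4b^2)$. So neither $H^\perp$ nor $H'^\perp$ contains a root. Suppose that a root $r$ has $a=r\cdot H>0$ and $b=-r\cdot H'>0$. Its projection to the span of $H,H'$ has square $-\frac2{165}(a^2+13ab+b^2)$, which must be at least $-2$. So $(a+b)^2+11ab\le165$. But $a+b=-r\cdot v$ is divisible by $11$, so the left side is at least $121+110$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $\Delta>10^{200}$, and let $p\ge7$ be the smallest prime not dividing $330\Delta$. By Corollary \ref{large}, $M_{11}$ is a primitive sublattice of $\NS(X)$, of corank between $10$ and $17$. By Lemma \ref{eleven} and Theorem \ref{ext}(1), it suffices to check that $\Delta>22(2p^4)^{17}$.

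For $p<600$ the right side is below $10^{200}$. For $p>600$, all primes below $p$ divide $330\Delta$. By \cite{RS}, the logarithms of the primes up to $x\ge101$ add up to more than $0.84x$. So
$$\log(330\Delta)>0.84(p-1)>21+68\log p>\log\big(330\cdot22(2p^4)^{17}\big).\qedhere$$
\end{proof}

We turn to the optimality of $\lambda_*$. It comes from the fact that $X_0(11)$ is the first curve $X_0(k)$ of positive genus. The \emph{axis} of an isometry with eigenvalue $\lambda>1$ is the geodesic in hyperbolic space joining the eigenlines for $\lambda^{\pm1}$.

\begin{lemma}\label{genus}
Let $S$ be an even hyperbolic lattice of rank $3$ containing a nonzero isotropic vector. Let $g$ be an isometry acting trivially on $A_S$, with eigenvalues $\lambda>1$, $\lambda^{-1}$ and $-1$. If $\tau=\lambda+\lambda^{-1}\le12$, then the mirror of some root meets the axis of $g$.
\end{lemma}
\begin{proof}
Write $\disc S=2k$. It divides $\det(g-1)=2(\tau-2)$, so $k\le10$. In a maximal even overlattice of $S$, a primitive isotropic vector has divisibility $1$. This overlattice is therefore some $M_{k_0}$ with $k_0$ squarefree, and $k=n^2k_0$, where $n$ is the index. Either $n=1$, or $(k_0,n)$ is one of $(1,2)$, $(1,3)$, $(2,2)$.

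\emph{Step 1: $S$ has a root.} This is clear for $n=1$. Otherwise $S$ is the kernel of a linear form modulo the prime $n$. In $M_1$, every such form vanishes on one of the roots $(1,-1,0)$, $(t,0,1)$, $(0,t,1)$, with $t\in\Z$. In $M_2$, the only forms modulo $2$ vanishing on neither of the roots $(1,-1,0)$, $(1,1,1)$ are $x$ and $y$. They give $S\cong M_1(2)$, so $k=8$ and $\tau=10$. But the isometries of $M_1$ preserving the positive cone form the group $\mathrm{PGL}_2(\Z)$, and a matrix of determinant $-1$ and trace $t$ has $\tau=t^2+2\ne10$.

\emph{Step 2: a curve of genus zero.} Let $\Gamma\subset\SO(S)$ be the subgroup that preserves the positive cone and acts trivially on $A_S$. Let $C^+(S)$ be the even Clifford algebra of the form $x^2/2$. For $x\in S^\vee$ and $v,w\in S$ we have
$$xvw-vwx=(x\cdot v)w-(x\cdot w)v\in S.$$
Hence conjugation by a unit of norm one in $C^+(S)$ defines an element of $\Gamma$.

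The algebra $C^+(M_{k_0})$ is the order of integral $2\times2$ matrices that are upper triangular modulo $k_0$. Since $S$ has a basis $nv_1,v_2,v_3$, where $v_1,v_2,v_3$ is a basis of $M_{k_0}$, we have $C^+(S)\supset\Z+nC^+(M_{k_0})$. Thus $\Gamma$ contains the image of $\Gamma_0(k)$ with $k\le10$, or of $\Gamma(nk_0)$ with $nk_0\le4$. All these groups have genus zero. So the compactification of $\mathbb H^2/\Gamma$ is a sphere.

\emph{Step 3: conclusion.} The reflection $s_r$ in a root induces an antiholomorphic involution of this sphere, with fixed points. Its fixed locus is a circle, and it swaps the two complementary discs. As $g\in\Gamma s_r$, the image of the axis is invariant under the involution. This image is connected, so it meets the circle.

Hence a point of the axis is fixed by an element of $\Gamma s_r$. This element reverses the orientation of $\mathbb H^2$, so it is the reflection in a primitive vector $v\in S$ of negative square. It acts trivially on $A_S$. Applying it to an $x\in S^\vee$ with $x\cdot v=1$ gives $2v/v^2\in S$, so $v$ is a root.
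\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(3)]
There are finitely many lattices $I$ with $\rk I\le20$ and $\disc I\le13\cdot2^{20}$. Consider those for which some $I\otimes\Q_p$ has no totally isotropic subspace of dimension $9$. By compactness, each of them has a prime power $p^a$ such that the form does not vanish modulo $p^a$ on any primitive sublattice of rank $9$. Let $n$ be any large common multiple of these prime powers. There is a general $X$ with
$$\T(X)=\big(U^2\oplus\langle-2\rangle^5\big)(n),$$
and it has $\rho=13$. By Theorem \ref{main}(3), $\hm(X)\le\log\lambda_*$.

Suppose that $f\in\Aut(X)$ has entropy $\log\lambda$ with $1<\lambda<\lambda_*$. Let $\eta,I,S,g$ be as in Lemma \ref{coinv}. We have $\disc I=\disc S\le13\cdot2^{20}$, and $\T(X)$ is primitive in $I$. By the choice of $n$, every $I\otimes\Q_p$ has Witt index at least $9$. Since $H^2(X,\Q_p)$ is a sum of hyperbolic planes, the anisotropic parts of $S\otimes\Q_p$ and $I\otimes\Q_p$ have the same dimension. This dimension is at most $\rk I-18=4-\rk S$.

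If $\rk S=4$, the negative number $\det S$ is a square in every $\Q_p$, which is impossible. So either $\rk S=2$, or $\rk S=3$ and $S$ is isotropic by Hasse-Minkowski. In both cases $\tau=\lambda+\lambda^{-1}$ is an integer, so $\tau\le12$. The eigenvectors $\xi_\pm$ of $f^*$ for $\lambda^{\pm1}$ can be chosen nef, as limits of rescaled iterates of an ample class.

\emph{The case $\eta=-1$.} The Lefschetz number of $f$ is $\tau-18$ if $\rk S=2$, and $\tau-16$ if $\rk S=3$. So it is negative. On the other hand, $df$ has determinant $-1$ at every fixed point. A pointwise fixed curve is therefore a smooth connected component of the fixed locus, with normal eigenvalue $-1$, and it contributes its Euler characteristic. Its class is orthogonal to $\xi_\pm$, so it has negative square and is rational. Isolated fixed points have positive index. Hence the Lefschetz number is nonnegative, a contradiction.

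\emph{The case $\eta=1$.} We claim that the mirror of a root $r\in S$ meets the axis of $g$. For $\rk S=3$ this is Lemma \ref{genus}. For $\rk S=2$, Lemma \ref{binary}(2) shows that $\disc S$ is a nonsquare discriminant at most $10$, so it is $5$ or $8$. The groups $\Cl(5)$ and $\Cl(8)$ are trivial, so $S$ has a root, and the claim follows.

One of $\pm r$ is effective and the $\xi_\pm$ are nef, so $r\cdot\xi_\pm=0$. Then $\rk S=3$ and $f^*r=-r$. This is impossible, because $f^*$ preserves effective classes.
\end{proof}

Our results leave two points open.

\begin{question}
What is the maximal order of $\hm(X)$ for elliptic K3 surfaces? We have only placed it between $\log\Delta/(\log\log\Delta)^2$ and $o(\log\Delta)$.
\end{question}

\begin{question}
For fixed $14\le\rho\le20$, what is $\limsup_{\Delta\to\infty}\hm(X)$? By Theorem \ref{main} it is at most $\log\lambda_*$.
\end{question}

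\end{document}
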